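\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb, amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand\trop{\mathbb{T}}
\newcommand\bool{\mathbb{B}}
\newcommand\upp[2]{UT_{#1}(#2)}
\newcommand\uni[2]{U_{#1}(#2)}
\newcommand\full[2]{\overline{UT}_{#1}(#2)}
\newcommand{\1}{\mathbf{1}}
\newcommand{\0}{\mathbf{0}}

\begin{document}
\title{Products of idempotent triangular matrices over semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be an idempotent semifield, for instance the tropical semiring. Gould, Johnson and Naz proved that an upper triangular $n\times n$ matrix over $S$ is a product of upper triangular idempotents with non-zero diagonal entries precisely when it is unitriangular, and that $n-1$ factors suffice. They proved the same within the semigroup $\upp{n}{S^*}$ of matrices having no zero entry on or above the diagonal. We give a short proof of both statements, based on a single identity between the factors and using no residuation. We also show that the bound $n-1$ is sharp, and describe the products of idempotent unitriangular matrices over an arbitrary semiring.
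\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Every singular square matrix over a field is a product of idempotents, by a theorem of Erdos \cite{Erdos}. The unitriangular matrices over a field form a group, so that among them only the identity is such a product. Over a semiring with idempotent addition, such as the Boolean semiring $\bool$ or the tropical semiring $\trop$, the situation is very different.

For an idempotent semifield $S$, let $\full{n}{S}$ be the semigroup of upper triangular matrices with no zero on the diagonal, and $\upp{n}{S^*}$ the subsemigroup of those with no zero on or above the diagonal. Gould, Johnson and Naz \cite[Theorem 4.22 and Corollary 4.23]{GJN} showed that in each of these semigroups the idempotents generate exactly the unitriangular elements, which form subsemigroups $\uni{n}{S}$ and $\uni{n}{S^*}$ respectively, and that $n-1$ factors are always enough. Their argument begins by constructing, by residuation, idempotent left and right identities $X^{(+)}$ and $X^{(*)}$ for a unitriangular matrix $X$. The entrywise meet of these is shown to be an idempotent two-sided identity for $X$, and the factors are assembled from blocks of this meet and blocks of $X$. Three families of column equations are then verified, case by case.

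Generating sets for triangular matrix monoids have since been studied by Hivert, Mitchell, Smith and Wilson \cite{HMSW} over $\bool$, and by Aird \cite{Aird} over commutative semirings. Aird's factorisation into elementary matrices \cite[proof of Theorem 3.2]{Aird} shows that $\uni{n}{S}$ is idempotent generated when $S$ is idempotent. However, it uses $n(n-1)/2$ elementary factors, and for $n\geq 3$ these lie outside $\uni{n}{S^*}$. We know of no proof of the full theorem other than that of \cite{GJN}.

Our purpose is to give a much shorter one. We split $X$ into its rows, and multiply each piece on both sides by an arbitrary unitriangular idempotent $E$. The resulting matrices satisfy
\[
F_iF_j=F_i+F_j \quad \mbox{for } i\geq j,
\]
and this identity shows both that they are idempotent and that their product is $EXE$ ({\bf Lemma~\ref{lem:rows}}). It remains only to arrange that $EXE=X$. For $\uni{n}{S}$ the identity matrix will do, and for $\uni{n}{S^*}$ we take a matrix with one small constant everywhere above the diagonal ({\bf Theorem~\ref{thm:main}}).

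When $E$ is the identity, this is the classical factorisation of a unitriangular matrix arising in Gaussian elimination (see \cite[Chapter 3]{GVL}). The use of an idempotent two-sided identity for $X$ comes from \cite{GJN}, where small non-zero entries are also substituted for zeros, for a different purpose, in the proof of Theorem 6.1. What we add is the observation that the classical factorisation survives multiplication by $E$ on both sides, so that any idempotent identity for $X$ will serve and no entries of the factors need be computed.

In Section~\ref{sec:prelim} we fix notation, and in Section~\ref{sec:main} we prove the theorem. Section~\ref{sec:further}, which is not needed for that proof, shows that the bound $n-1$ cannot be lowered ({\bf Proposition~\ref{prop:sharp}}), and answers the part of \cite[Question 4.25]{GJN} concerning $\uni{n}{S}$ over an arbitrary semiring ({\bf Proposition~\ref{prop:general}}).

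\section{Preliminaries}
\label{sec:prelim}
We follow the notation of \cite{GJN}, and use nothing beyond the definitions below.

\subsection{Semirings}
Our semirings are commutative, with an absorbing zero $\0$ and an identity $\1$. A semiring $S$ is \emph{idempotent} if $a+a=a$ for all $a\in S$. It is then partially ordered by setting $a\leq b$ when $a+b=b$. In this order $\0$ is least, a finite sum is the least upper bound of its terms, and multiplication preserves inequalities. The order need not be total. We call $S$ a \emph{semifield} if $S^*=S\smallsetminus\{\0\}$ is a group under multiplication. Both $\bool=\{\0,\1\}$ and $\trop=(\mathbb{R}\cup\{-\infty\},\max,+)$ are idempotent semifields.

\subsection{Matrices}
Throughout, $n\geq 2$; for $n=1$ the only unitriangular matrix is the identity and there is nothing to prove. We write $I$ for the $n\times n$ identity matrix, and $\uni{n}{S}$ for the monoid of upper triangular $n\times n$ matrices with every diagonal entry $\1$. If $S$ is idempotent, then so is matrix addition, and matrix multiplication preserves the entrywise order $\preceq$.

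Let $S$ be an idempotent semifield. For upper triangular $A$ and $B$ we have $(AB)_{i,i}=A_{i,i}B_{i,i}$ and $(AB)_{i,j}\geq A_{i,i}B_{i,j}$. Hence the sets $\full{n}{S}$ and $\upp{n}{S^*}$ of Section~\ref{sec:intro} are semigroups, as is $\uni{n}{S^*}=\uni{n}{S}\cap\upp{n}{S^*}$.

\section{The idempotent generated subsemigroups of $\full{n}{S}$ and $\upp{n}{S^*}$}
\label{sec:main}

Given $X\in\uni{n}{S}$ and $1\leq i<n$, let $N_i$ be the matrix that agrees with $X$ in the positions $(i,j)$ with $j>i$, and is zero elsewhere. Thus $X=I+N_1+\cdots+N_{n-1}$.

\begin{lemma}
\label{lem:rows}
Let $S$ be an idempotent semiring, and let $X,E\in\uni{n}{S}$ with $E^2=E$. Then the matrices
\[
F_i=E(I+N_i)E=E+EN_iE \qquad (1\leq i<n)
\]
are idempotents of $\uni{n}{S}$, and $F_{n-1}\cdots F_2F_1=EXE$.
\end{lemma}

\begin{proof}
Each $F_i$ is a product of elements of $\uni{n}{S}$. A term $(N_i)_{p,q}E_{q,r}(N_j)_{r,s}$ can be non-zero only if $i=p<q\leq r=j$. So for $i\geq j$ we have $N_iEN_j=\0$, and therefore
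\[
F_iF_j=E+EN_iE+EN_jE=F_i+F_j.
\]
Taking $j=i$ gives $F_i^2=F_i$. By induction on $i$, the same identity gives
\[
F_iF_{i-1}\cdots F_1=F_i(F_{i-1}+\cdots+F_1)=F_i+F_{i-1}+\cdots+F_1.
\]
For $i=n-1$ this sum is $E(I+N_1+\cdots+N_{n-1})E=EXE$.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $S$ be an idempotent semifield.
\begin{enumerate}[\rm(i)]
\item The idempotents of $\full{n}{S}$ generate $\uni{n}{S}$, and each element of $\uni{n}{S}$ is a product of $n-1$ of them.
\item The idempotents of $\upp{n}{S^*}$ generate $\uni{n}{S^*}$, and each element of $\uni{n}{S^*}$ is a product of $n-1$ of them.
\end{enumerate}
\end{theorem}

\begin{proof}
A diagonal entry $e$ of a triangular idempotent satisfies $e^2=e$, and so is $\1$ if it is non-zero. Thus in both cases all products of idempotents are unitriangular, and it remains to factorise a given unitriangular $X$.

(i) Apply Lemma~\ref{lem:rows} with $E=I$.

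(ii) Let $X\in\uni{n}{S^*}$. Choose $\varepsilon\in S^*$ such that $\varepsilon x\leq y$ for all non-zero entries $x,y$ of $X$; the inverse of the sum of all the quotients $xy^{-1}$ is such an element. Let $E\in\uni{n}{S^*}$ have every entry above the diagonal equal to $\varepsilon$. Taking $x=y=\1$ shows that $\varepsilon\leq\1$, so $\varepsilon^2\leq\varepsilon$ and $E^2=E$. For $i\leq j$, the choice of $\varepsilon$ gives
\[
(EX)_{i,j}=X_{i,j}+\sum_{i<k\leq j}\varepsilon X_{k,j}=X_{i,j},\qquad
(XE)_{i,j}=X_{i,j}+\sum_{i\leq k<j}X_{i,k}\varepsilon=X_{i,j}.
\]
Hence $X=EXE=F_{n-1}\cdots F_1$ by Lemma~\ref{lem:rows}. Each idempotent $F_i$ lies in $\uni{n}{S^*}$, because $E\preceq F_i$.
\end{proof}

\begin{example}
Over $\trop$, where $\1$ is the real number $0$, let $X$ be the matrix on the left below. We may take $\varepsilon=-1$, and the factorisation $X=F_2F_1$ reads
\[
\begin{pmatrix} 0&1&1\\ -\infty&0&1\\ -\infty&-\infty&0\end{pmatrix}
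=
\begin{pmatrix} 0&-1&0\\ -\infty&0&1\\ -\infty&-\infty&0\end{pmatrix}
\begin{pmatrix} 0&1&1\\ -\infty&0&-1\\ -\infty&-\infty&0\end{pmatrix}.
\]
\end{example}

\section{Two further results}
\label{sec:further}

\subsection{The bound $n-1$ is sharp}

\begin{proposition}
\label{prop:sharp}
Let $S$ be an idempotent semiring, let $n\geq 3$, and let $c\in S$ with $c<\1$. Define $X\in\uni{n}{S}$ by $X_{i,i+1}=\1$ and $X_{i,j}=c$ for $j\geq i+2$. Then $X$ is not a product of fewer than $n-1$ idempotents of $\uni{n}{S}$.
\end{proposition}

\begin{proof}
Suppose that $X=E_1\cdots E_m$ is a product of idempotents of $\uni{n}{S}$ with $m<n-1$, and put $x_{a,i}=(E_a)_{i,i+1}$. Entries just above the diagonal add when unitriangular matrices are multiplied, so $\sum_a x_{a,i}=\1$ and in particular $x_{a,i}\leq\1$. Since $I\preceq E_a=E_a^2$ for every $a$, we have $E_aE_b\preceq X$ whenever $a\leq b$. Looking at position $(i,i+2)$, we obtain $x_{a,i}x_{b,i+1}\leq c$ for $a\leq b$. Now expand
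\[
\1=\prod_{i=1}^{n-1}\sum_{a=1}^m x_{a,i}=\sum_{1\leq a_1,\ldots,a_{n-1}\leq m}x_{a_1,1}\cdots x_{a_{n-1},n-1}.
\]
As $m<n-1$, each sequence of indices has $a_i\leq a_{i+1}$ for some $i$. Every term is therefore at most $c$, giving the contradiction $\1\leq c$.
\end{proof}

The choice $c=\0$ shows that Theorem~\ref{thm:main}(i) is sharp. If $S$ is an idempotent semifield other than $\bool$, pick $a\neq\0,\1$ and put $c=(\1+a+a^{-1})^{-1}$. We cannot have both $a\leq\1$ and $a^{-1}\leq\1$, so $\0<c<\1$, and part (ii) is sharp too. (The semigroup $\uni{n}{\bool^*}$ has just one element.)

\subsection{Arbitrary semirings}

\begin{proposition}
\label{prop:general}
Let $S$ be any semiring. A matrix $X\in\uni{n}{S}$ is a product of idempotents of $\uni{n}{S}$ if and only if $X_{i,j}+X_{i,j}=X_{i,j}$ for all $i<j$. In this case $n-1$ factors suffice.
\end{proposition}

\begin{proof}
The set $J=\{x\in S: x+x=x\}$ is an ideal of $S$, so the unitriangular matrices whose entries above the diagonal lie in $J$ form a submonoid $W$. Let $E\in\uni{n}{S}$ be idempotent. We show by induction on $j-i\geq 1$ that $x=E_{i,j}$ lies in $J$. We have $x=x+x+y$, where $y=\sum_{i<k<j}E_{i,k}E_{k,j}$ lies in $J$ by the inductive hypothesis. Adding $y$ gives $x+y=x$, whence $x=x+(x+y)=x+x$. Thus $W$ contains all the idempotents, and so all their products.

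Conversely, let $X\in W$. Then $N_i+N_i=N_i$, and $N_iN_j=\0$ for $i\geq j$. Hence each $I+N_i$ is idempotent, and $(I+N_{n-1})\cdots(I+N_1)=I+N_1+\cdots+N_{n-1}=X$.
\end{proof}

The set $\uni{n}{S^*}$ is a semigroup over any idempotent semiring $S$. By Lemma~\ref{lem:rows}, an element $X$ is a product of idempotents of this semigroup as soon as one of those idempotents is a two-sided identity for $X$. Division was used only to supply such an identity, which suggests the following.

\begin{question}
Over which idempotent semirings $S$ is $\uni{n}{S^*}$ idempotent generated?
\end{question}

\end{document}
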